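\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{thm}{Theorem}
\newtheorem{result}{Result}[section]
\newtheorem{lem}[result]{Lemma}
\newtheorem{prp}[result]{Proposition}
\newtheorem{cor}[result]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[result]{Remark}

\title[Multicolor van der Waerden numbers]{A short proof of Hunter's bound for multicolor van der Waerden numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Hunter's exponential lower bound for multicolor van der Waerden numbers by a short recurrence, which in fact gives $w(k;r)>(r!)^{(1-o_r(1))k}$.
\end{abstract}

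\maketitle

\section{Introduction}\label{intro}

Throughout, $[n]$ stands for the set $\{1,\dots,n\}$.

The van der Waerden number $w(k;r)$ is the least $N$ for which every $r$-coloring of $[N]$ makes some $k$-term arithmetic progression monochromatic. Gowers \cite{gowers} bounded it from above by a tower of fixed height. From below, the local lemma of Erd\H{o}s and Lov\'asz \cite{EL} gives $w(k;r)>r^{k-1}/4k$. The base $r$ was first improved, for $r\ge5$, by Hunter \cite{hunter}, who showed that
\begin{equation}\label{hunterbound}
w(k;r)>(a3^b)^{(1-o_r(1))k}\qquad\text{for } r=a+3b\ge 2,\ a\in\{2,3,4\}.
\end{equation}
Much larger bounds have since been found. For large $k$, Fox and Hunter \cite{FH} proved $w(k;3)>2^{k(\log^*k)/4}$, and a preprint of OpenAI \cite{openai} proves $w(k;r)>k^{ck\lfloor\log_2r\rfloor}$ for all $r\ge2$, with an absolute $c>0$. These results supersede \eqref{hunterbound}, but their proofs are considerably more involved than the original one.

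The same bounds can be phrased using $f_r(N)$, the least $k$ with $w(k;r)>N$. In this language, Hunter's theorem says that $f_r(N)\le O(\frac{\log N}{r})+O_r(1)$.

Our purpose is to give a simpler proof of Hunter's theorem. The argument yields a better base at no extra cost.

\begin{thm}\label{main}
For every fixed $r\ge2$,
\[w(k;r)>(r!)^{(1-o_r(1))k}.\]
Consequently,
\[f_r(N)\le\frac{4\log N}{r\log r}+O_r(1).\]
\end{thm}

\begin{rmk}
Theorem~\ref{main} contains \eqref{hunterbound}, because $r!\ge a(a+1)\cdots(a+b)\ge a3^b$. It is weaker than the bounds of \cite{FH,openai}; the point here is the proof.
\end{rmk}

We add one color at a time. Write $n=x+qy$, where $q$ is a large prime. Each residue $x$ is given a main color and a random ``forbidden digit''. The integer $n$ receives the main color of $x$ unless the forbidden digit occurs in $y$. In that case it receives one of the other $r-1$ colors, according to a coloring of $y$ supplied by induction.

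Two changes from \cite{hunter} account for the saving. First, we place the inductive coloring inside the residue classes, whereas Hunter places it on the base of his blow-up. Inside a class we only meet ordinary integer progressions, so the induction can run on $w(k;r)$ itself, instead of on colorings of groups without elements of small order. This removes the direct products, the Chinese remainder theorem, and the need for $b+1$ distinct primes close to $k$ (hence the prime number theorem). Second, a single random digit replaces the random translate of a dense progression-free subset of $\Z/p^t\Z$. So no such subset has to be built, and its density estimate becomes the remark that a $t$-digit number uses at most $t$ digits. We quote only Bertrand's postulate and the local lemma, and for $r\ge4$ the latter is not needed to obtain \eqref{hunterbound} (see Remark~\ref{nolll}).

\begin{rmk}
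Several ingredients are borrowed. The digit argument is due to Erd\H{o}s and Tur\'an \cite{ET}. Using it to get one very dense color, randomizing independently in each fiber, and finishing with a union bound is Hunter's strategy \cite{hunter}. The idea that colors can be reused when the base coloring is far from having a monochromatic progression comes from the random shifted products of Fox and Hunter \cite[Sections~3 and~4]{FH}, of which Proposition~\ref{step} is an interval variant. Filling residue classes with an interval coloring that has fewer colors is the pattern of the deterministic recurrence of Blankenship, Cummings and Taranchuk \cite{BCT} (see also \cite{kim}).
\end{rmk}

\section{Preliminaries}\label{prelim}

Asymptotic notation refers to $k\to\infty$ with $r$ fixed, and logarithms are natural.

A \textit{$k$-AP} in $\Z$ or $\Z/q\Z$ is a sequence $u,u+d,\dots,u+(k-1)d$ with $d\ne0$. We only use moduli $q\ge k$ that are prime, so the $k$ terms are always distinct. By translation, $w(k;r)>N$ holds exactly when $\{0,\dots,N-1\}$ has an $r$-coloring with no monochromatic $k$-AP.

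Given a prime $p$ and an integer $t\ge1$, we write each $y\in\{0,\dots,p^t-1\}$ in base $p$ with exactly $t$ digits, allowing leading zeros. Let $D(y)\subset\{0,\dots,p-1\}$ be the set of digits that occur, so that $|D(y)|\le t$.

\begin{lem}[Erd\H{o}s--Tur\'an]\label{digits}
Let $p\le k$ be prime and let $P$ be a $k$-AP in $\{0,\dots,p^t-1\}$. Then every digit $z\in\{0,\dots,p-1\}$ belongs to $D(y)$ for some term $y$ of $P$.
\end{lem}
\begin{proof}
Let $P$ have first term $u$ and difference $p^iv$, where $p\nmid v$; note that $i<t$. The digit of $u+jp^iv$ in position $i$ is $\lfloor u/p^i\rfloor+jv$ modulo $p$. This takes every value as $j$ runs from $0$ to $p-1$.
\end{proof}

\section{A forbidden digit trick}\label{trick}

Call a coloring of $\Z/q\Z$ \textit{$\ell$-robust} if, for every $k$-AP and every color $i$, at least $\ell$ terms have a color other than $i$. Here is the recurrence.

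\begin{prp}\label{step}
Let $r\ge2$ and $M,\ell,t\ge1$ be integers, and let $p,q$ be primes with $p\le k\le q$. Suppose that:
\begin{enumerate}[label={(\arabic*)}]
\item\label{h1} $M<w(k;r-1)$ and $M\le p^t$;
\item\label{h2} there is an $\ell$-robust coloring $\chi:\Z/q\Z\to\Z/r\Z$;
\item\label{h3} $r(qM)^2(t/p)^\ell<1$.
\end{enumerate}
Then $qM<w(k;r)$.
\end{prp}
\begin{proof}
By \ref{h1}, there is a coloring $c:\{0,\dots,M-1\}\to[r-1]$ with no monochromatic $k$-AP. For each $x\in\{0,\dots,q-1\}$, pick a digit $z_x\in\{0,\dots,p-1\}$ uniformly and independently at random.

Write each $n\in\{0,\dots,qM-1\}$ as $n=x+qy$, with $0\le x<q$ and $0\le y<M$. Say that $n$ is \textit{marked} if $z_x\in D(y)$, and give it the color
\[
\CC(n)=\begin{cases}
\chi(x)&\text{if $n$ is unmarked,}\\
\chi(x)+c(y)&\text{if $n$ is marked,}
\end{cases}
\]
computed in $\Z/r\Z$. Since $c(y)\in[r-1]$, we have $\CC(n)\ne\chi(x)$ exactly when $n$ is marked. Now let $P$ be a $k$-AP in $\{0,\dots,qM-1\}$ with difference $d$.

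Suppose that $q\mid d$. Then the terms of $P$ share the same $x$, and their $y$'s form a $k$-AP. By Lemma~\ref{digits}, some term is marked, so its color is not $\chi(x)$. If $P$ were monochromatic, every term would therefore be marked, and $c$ would be constant on the $y$'s. This is impossible, whichever digits were picked.

Suppose instead that $q\nmid d$, and fix a color $i$. The $x$'s now form a $k$-AP in $\Z/q\Z$, so by \ref{h2} we can fix $\ell$ terms of $P$ with $\chi(x)\ne i$. For $P$ to have color $i$, all of these terms must be marked. Each is marked with probability $|D(y)|/p\le t/p$, and these events are independent because the $x$'s are distinct. So $P$ has color $i$ with probability at most $(t/p)^\ell$.

There are at most $r(qM)^2$ pairs $(P,i)$. By \ref{h3} and the union bound, some choice of the digits leaves no $k$-AP monochromatic.
\end{proof}

\section{Proof of Theorem 1}

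The robust coloring will come from the symmetric local lemma.

\begin{prp}[\cite{EL}; see {\cite[Corollary~5.1.2]{AS}}]\label{lll}
Consider finitely many events, each of probability at most $\rho$ and each mutually independent of all but at most $\Delta$ of the others. If $e\rho(\Delta+1)\le1$, then with positive probability none of them occurs.
\end{prp}

\begin{cor}\label{robust}
Fix $r\ge2$ and let $\ell=o(k)$ be a positive integer. For large $k$, there are a prime $q=r^{(1-o(1))k}$ and an $\ell$-robust coloring $\chi:\Z/q\Z\to\Z/r\Z$.
\end{cor}
\begin{proof}
Put $\rho=\binom k\ell r^{\ell+1-k}$. Since $\binom k\ell\le(ek/\ell)^\ell=e^{o(k)}$, Bertrand's postulate gives a prime $q=r^{(1-o(1))k}$ with $k\le q\le1/(ek^2\rho)$.

Color $\Z/q\Z$ uniformly at random, and call a $k$-AP bad if some $k-\ell$ of its terms share a color. This has probability at most $\rho$. Every residue lies in at most $kq$ progressions, so every progression meets at most $k^2q$ progressions, itself included. As $e\rho k^2q\le1$, Proposition~\ref{lll} gives a coloring with no bad $k$-AP, and such a coloring is $\ell$-robust.
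\end{proof}

It remains to iterate Proposition~\ref{step}.

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $r\ge1$ that, for large $k$, there is a positive integer $M_r<w(k;r)$ with $\log M_r=k\log(r!)+o_r(k)$. For $r=1$, take $M_1=1$.

Let $r\ge2$ and $M=M_{r-1}$. Set $\ell=\lceil k/\sqrt{\log\log k}\,\rceil$, and take $q$ and $\chi$ from Corollary~\ref{robust}. Choose a prime $p\in[k/2,k]$, and let $t$ be the least positive integer with $p^t\ge M$. Then hypotheses \ref{h1} and \ref{h2} of Proposition~\ref{step} hold. Since $\log(qM)=O_r(k)$, we have $t=O_r(k/\log k)$ and so $t/p=O_r(1/\log k)$. Hence
\[\log\bigl(r(qM)^2(t/p)^\ell\bigr)\le O_r(k)-(1-o_r(1))\,k\sqrt{\log\log k},\]
which is negative for large $k$. Thus \ref{h3} holds too, and we may take $M_r=qM_{r-1}$. This proves the first claim.

For the second, recall that $r!\ge r^{r/2}$. So there is some $k_0(r)$ such that $w(k;r)>(r!)^{k/2}\ge r^{rk/4}$ for all $k\ge k_0(r)$. The right-hand side is at least $N$ once $k\ge4\log N/(r\log r)$.
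\end{proof}

\begin{rmk}\label{nolll}
In Corollary~\ref{robust}, a plain union bound over the fewer than $q^2$ progressions works whenever $q^2\rho\le1$, which allows $q=r^{(1/2-o(1))k}$. The same induction then gives $w(k;r)>(r!)^{(1/2-o_r(1))k}$. We have $\sqrt{r!}>a3^b$ for all $r\ge4$: this holds at $r=4$, and each further color multiplies the left side by more than $2$ and the right side by at most $3/2$. So throughout the range $r\ge5$ where \eqref{hunterbound} improved on Erd\H{o}s and Lov\'asz, it follows from Lemma~\ref{digits}, Bertrand's postulate and two union bounds.
\end{rmk}

\end{document}
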